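\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\proofpart}[2]{\par\medskip\noindent
  \textbf{Part #1: #2}\par\nopagebreak\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Yurinskii's Coupling for Martingales without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
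\maketitle

\begin{abstract}
Yurinskii's coupling places a Gaussian vector close to a sum of random vectors.
Cattaneo, Masini and Underwood extended it to approximate martingales in
$\ell_p$-norm, with Gaussian mixture targets, degenerate covariances and a
third-order refinement. We give a short, self-contained proof of their theorem
at full strength. The Taylor remainders in Lindeberg's telescoping sum specify
how much mass to move and where to move it, and a Markov chain which makes these
moves stops at the coupling variable. This construction replaces both the
conditional Strassen theorem and the smooth approximation of Borel sets. It also
gives smaller constants, and a coupling which, for fixed smoothing and
regularization parameters, serves all $\ell_p$-norms and thresholds at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a sum $S$ of independent centered random vectors, the coupling of
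\citet{yurinskii1978} provides a Gaussian vector $T$ with the same covariance,
and bounds $\P(\|S-T\|_2>\eta)$ in terms of third moments and the dimension; see
\citet[Chapter~10]{pollard2002}. Its use in high-dimensional and nonparametric
statistics has prompted extensions to other norms
\citep{lecam1988,belloni2019} and to dependent data \citep{li2020}.
Theorem~2.1 of \citet{cmu2025} unifies these. It covers approximate martingales
in every $\ell_p$-norm, lets the covariance of $T$ be random and singular, and
improves when conditional third moments are small.

The original proof is indirect. A conditional form of Strassen's theorem
\citep{monrad1991,chen2020} reduces the existence of the coupling to an
inequality between conditional probabilities, uniformly over Borel sets. Each
set is enlarged and its indicator is replaced by a smooth function. Lindeberg's
method is then applied to this function and to a martingale which has been
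stopped and padded with many small Gaussian increments.

We show that Lindeberg's telescoping sum already describes a coupling. After a
Gaussian convolution, the Taylor remainder for an increment $y$ is exactly
\begin{equation}\label{eq:idea}
  \E\big[w\,\{g(P+\theta y)-g(P)\}\big],
\end{equation}
where the random variables $w$, $P$ and $\theta\in[0,1]$ do not depend on the
test function $g$. We read \eqref{eq:idea} as an instruction to move mass $|w|$
between $P+\theta y$ and $P$, and let a Markov chain carry out the instructions.
The resulting proof is simpler in four ways.
\begin{enumerate}[label=(\roman*),leftmargin=*]
  \item\label{it:duality}
    It uses \emph{no duality theorem}, whether Strassen's or Kantorovich's, and
    no compactness argument.
  \item\label{it:sets}
    It needs \emph{no approximation of Borel sets}. It rests on one identity,
    valid for every bounded measurable function.
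  \item\label{it:mixture}
    It handles Gaussian mixtures with \emph{no measurable selection} or outer
    expectations. The conditioning variable is a coordinate which the chain
    never changes.
  \item\label{it:padding}
    It requires \emph{no padding} of the martingale, and so no moment bounds for
    added increments and no truncation of the random covariance. Singular
    covariances need no spectral decomposition.
\end{enumerate}

The closest work since \citet{cmu2025} follows two routes. \citet{cmu2026} match
moments to any order for independent summands, again through Strassen's theorem
and smoothed indicators. \citet{fang2026} instead bound Wasserstein distances of
all orders for martingales, using Ornstein--Uhlenbeck interpolation and a series
expansion of the score, and deduce a Yurinskii coupling. Their bound can be
sharper under higher moment assumptions, but it is second-order and has a
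non-random target covariance and unspecified constants. \citet{bonis2026} weakens
their moment conditions in the Euclidean case. There is also a familiar
elementary route, which compares the two convolved laws in total variation and
couples them maximally; see \citet{orrw2026} for a recent use. It leads to
$\E\|X_i\|_2^3$ in place of $\E[\|X_i\|_2^2\|X_i\|_p]$, and the former can be
larger by a factor of $\sqrt d$ when $p=\infty$. None of these results contains
the theorem considered here, and we know of no earlier proof of its full
statement other than the original.

Our ingredients have the following sources. Stopping a martingale before its
quadratic variation overshoots goes back to \citet{dvoretzky1972}. The matrix
version is due to \citet{belloni2018}, and we use it as \citet{cmu2025} do; see
\citet[Section~4.1]{su2026} for the history. Telescoping against a Gaussian
vector which carries the unspent variance is standard
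\citep{rollin2018,fang2026}, and is done for stopped martingales without padding
in \citet{convex2026}. Taylor's formula with the remainder written as a
difference, and the Hermite moment bound, both appear in the proof of Lemma~B.2
of \citet{cmu2025}, where they are applied to a Lipschitz function. That a flow
of mass yields a coupling of no greater metric cost is a classical fact
\citep{kantorovich1958}; see \citet{santambrogio2014} and \citet{lovasz2021} for
flows in continuous and measurable settings. We prove it using the local
stopping rule of \citet{lovasz1995}. Our contribution is the observation that
Lindeberg's remainders form such a flow, with the cost that the theorem
requires.

Section~\ref{sec:main} states the theorem and the explicit coupling behind it,
and Section~\ref{sec:conclusion} concludes. Complete proofs are in
Appendix~\ref{sec:proofs}.

\subsection{Notation}

The $\ell_p$-norm on $\R^d$ is $\|\cdot\|_p$ and the identity matrix is $I_d$.
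For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semi-definite,
and $A^{1/2}$ is the positive semi-definite square root. For a multi-index
$\kappa\in\{0,1,\dots\}^d$ we put $|\kappa|=\sum_j\kappa_j$,
$\kappa!=\prod_j\kappa_j!$ and $x^\kappa=\prod_jx_j^{\kappa_j}$, and
$\partial^\kappa$ is the corresponding partial derivative. Given a measure
$\mu$, a function $q\geq0$ and a kernel $K$, we write $q\mu$ for the measure
with $\mu$-density $q$, and $\mu K=\int K(x,\cdot)\,\mu(\dd x)$. A pseudometric
is a non-negative symmetric function which vanishes on the diagonal and obeys
the triangle inequality.

\section{Main results}\label{sec:main}

Let $X_1,\dots,X_n$ be square-integrable random vectors in $\R^d$, on a
probability space with a countably generated filtration $\cH_0,\dots,\cH_n$.
They need not be adapted. Put $S=\sum_{i=1}^nX_i$ and
\[
  \tilde X_i=\E[S\mid\cH_i]-\E[S\mid\cH_{i-1}],
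  \qquad
  U=S-\E[S\mid\cH_n]+\E[S\mid\cH_0],
\]
so that the $\tilde X_i$ are martingale differences and
$S=\sum_{i=1}^n\tilde X_i+U$. Fix an $\cH_0$-measurable random $d\times d$
matrix $\Sigma$ with $\Sigma\succeq0$ almost surely, and set
\[
  V_i=\Var[\tilde X_i\mid\cH_{i-1}],
  \qquad
  \Omega=\sum_{i=1}^nV_i-\Sigma .
\]
Let $Z,Z_1,\dots,Z_n$ be i.i.d.\ $\cN(0,I_d)$ and independent of $\cH_n$. For
$p\in[1,\infty]$ and $k\in\{2,3\}$, the moment terms are
\[
  \beta_{p,k}=\sum_{i=1}^n\E\Big[\|\tilde X_i\|_2^k\|\tilde X_i\|_p
    +\|V_i^{1/2}Z_i\|_2^k\|V_i^{1/2}Z_i\|_p\Big],
  \qquad
  \pi_3=\sum_{i=1}^n\sum_{|\kappa|=3}
    \E\Big|\E[\tilde X_i^\kappa\mid\cH_{i-1}]\Big|,
\]
where $\pi_3=\infty$ if one of these conditional moments is undefined. To treat
both orders together we also set $\pi_2=0$. For $\eta>0$ and a non-random
matrix $M\succeq0$, the covariance terms are
\begin{align*}
  \delta_p(M,\eta)
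  &=\P\Big(\big\|\big((\Sigma+M)^{1/2}-\Sigma^{1/2}\big)Z\big\|_p\geq\eta\Big),\\
  \varepsilon_p(M,\eta)
  &=\P\Big(\big\|(M-\Omega)^{1/2}Z\big\|_p\geq\eta,\ \Omega\preceq M\Big).
\end{align*}
The following is Theorem~2.1 of \citet{cmu2025}.

\begin{theorem}[Yurinskii's coupling for approximate martingales]\label{thm:main}
For every $\eta>0$ and $p\in[1,\infty]$, an extension of the probability space
carries a random vector $T$ with $T\mid\cH_0\sim\cN(0,\Sigma)$ and
\begin{align}
  \P\big(\|S-T\|_p>6\eta\big)
  &\leq\inf_{t>0}\left\{2\P\big(\|Z\|_p>t\big)
    +\min\left\{\frac{\beta_{p,2}t^2}{\eta^3},\
    \frac{\beta_{p,3}t^3}{\eta^4}+\frac{\pi_3t^3}{\eta^3}\right\}\right\}
    \nonumber\\
  &\quad+\inf_{M\succeq0}\Big\{2\P\big(\Omega\npreceq M\big)
    +\delta_p(M,\eta)+\varepsilon_p(M,\eta)\Big\}
    +\P\big(\|U\|_p>\eta\big).
  \label{eq:main}
\end{align}
\end{theorem}

\subsection{Explicit form of the coupling}

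Our construction depends on a smoothing scale $\sigma$, a matrix $M$ and an
order $k$. Theorem~\ref{thm:main} follows from the next result on taking
$\sigma=\eta/t$ and choosing $t$, $M$ and $k$ nearly optimally.

\begin{proposition}[One coupling for all norms and thresholds]\label{pro:main}
Fix $\sigma>0$, a non-random $M\succeq0$, and $k\in\{2,3\}$ with
$\beta_{2,k}<\infty$. An extension of the probability space carries a random
vector $T$ with $T\mid\cH_0\sim\cN(0,\Sigma)$ such that, for all $\eta>0$ and
all $p\in[1,\infty]$,
\begin{align*}
  \P\big(\|S-T\|_p>6\eta\big)
  &\leq2\P\big(\sigma\|Z\|_p>\eta\big)
    +\frac{\beta_{p,k}}{4\sigma^k\eta}+\frac{\pi_k}{\sigma^3}\\
  &\quad+\P\big(\Omega\npreceq M\big)+\delta_p(M,\eta)+\varepsilon_p(M,\eta)
    +\P\big(\|U\|_p>\eta\big).
\end{align*}
\end{proposition}

Each term has a direct meaning in the construction. We add $\cN(0,\sigma^2I_d)$
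noise at the start and remove it at the end, which gives the first term. In
\eqref{eq:idea}, an increment $y$ moves an expected mass of at most
$(\|y\|_2/\sigma)^k$ over a distance of at most $\|y\|_p$. Mass times distance
is the mixed moment in $\beta_{p,k}$. When $k=3$, the unmatched third moments
move a further mass of at most $\pi_3/\sigma^3$, over a distance which we do not
try to control. The last four terms pay for adjusting the covariance and for
replacing $S$ by a martingale.

The chain is built without reference to a distance, so we may also measure its
displacement in expectation.

\begin{corollary}[Coupling in mean]\label{cor:mean}
If $U=0$, $\Omega=0$ and $\pi_k=0$, then the vector $T$ constructed in
Proposition~\ref{pro:main} with $M=0$ satisfies, for all $p\in[1,\infty]$,
\[
  \E\|S-T\|_p\leq2\sigma\,\E\|Z\|_p+\frac{\beta_{p,k}}{4\sigma^k}.
\]
\end{corollary}

In this setting, bounds in probability follow without the diverging factor
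discussed in Remark~2.1 of \citet{cmu2025}. For $k=2$ and non-random $\Sigma$,
bounds of this type are known \citep{rollin2018,fang2026}.

\section{Conclusion}\label{sec:conclusion}

We proved the martingale Yurinskii coupling of \citet{cmu2025} by following the
remainders in Lindeberg's method with a stopped Markov chain. Taylor's formula
supplies the moves, conservation of mass identifies the law at which the chain
stops, and the triangle inequality bounds its displacement. One construction
covers both orders of approximation, every $\ell_p$-norm, and random or singular
covariances.

\appendix

\section{Proofs of main results}\label{sec:proofs}

We use two textbook facts about kernels \citep[Chapter~6]{kallenberg2002}. A
finite measure $\gamma$ on a product of two Euclidean spaces factors as
$\gamma_1(\dd x)K(x,\dd y)$, where $\gamma_1$ is its first marginal and $K$ is a
probability kernel. Any probability space can be extended to carry a sequence of
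successive draws from given probability kernels.

\subsection{Preliminary lemmas}

The first lemma turns an identity between expectations into a coupling.

\begin{lemma}[From moves to a coupling]\label{lem:walk}
Let $A$, $B$ and $P_j,Q_j$, $1\leq j\leq J$, be random vectors in $\R^m$, and
let $w_1,\dots,w_J$ be integrable real random variables. Suppose that, for every
bounded Borel function $g$,
\[
  \E\big[g(A)-g(B)\big]=\sum_{j=1}^J\E\big[w_j\{g(P_j)-g(Q_j)\}\big].
\]
Then an extension of the probability space carries a vector $B^*$ with the law
of $B$ such that, for every Borel pseudometric $\rho$ on $\R^m$,
\[
  \E\big[\rho(A,B^*)\big]\leq\sum_{j=1}^J\E\big[|w_j|\,\rho(P_j,Q_j)\big].
\]
\end{lemma}

\begin{proof}[Proof (Lemma~\ref{lem:walk})]
Exchanging $P_j$ and $Q_j$ on $\{w_j<0\}$, we may assume $w_j\geq0$. Let $\mu$
and $\nu$ be the laws of $A$ and $B$, and let $\gamma_1,\gamma_2$ be the
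marginals of the finite measure
$\gamma=\sum_j\E[w_j\I\{(P_j,Q_j)\in\cdot\,\}]$. The hypothesis says that
\[
  \lambda:=\mu+\gamma_2=\nu+\gamma_1 .
\]
Let $q=\dd\nu/\dd\lambda\in[0,1]$, so that $(1-q)\lambda=\gamma_1$, and factor
$\gamma$ as $\gamma_1(\dd x)K(x,\dd y)$. Start a chain at $A_0=A$. When it is at
$x$, it stops with probability $q(x)$, and otherwise jumps according to
$K(x,\cdot)$. Let $N\leq\infty$ be the number of jumps.

The measures $\mu_r=\P(N\geq r,\ A_r\in\cdot\,)$ satisfy $\mu_0=\mu\leq\lambda$
and $\mu_{r+1}=((1-q)\mu_r)K$. If $\mu_0+\dots+\mu_r\leq\lambda$, then
\[
  \mu_0+\dots+\mu_{r+1}\leq\mu+\big((1-q)\lambda\big)K=\mu+\gamma_2=\lambda .
\]
By induction, $\bar\mu:=\sum_{r\geq0}\mu_r\leq\lambda$. The total mass of
$\bar\mu$ is $\E[N+1]$, so $N$ is almost surely finite. The law of $B^*=A_N$ is
$q\bar\mu\leq q\lambda=\nu$, and equality holds because both sides are
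probability measures. Finally, by the triangle inequality,
\[
  \E\big[\rho(A,B^*)\big]
  \leq\E\sum_{r<N}\rho(A_r,A_{r+1})
  =\iint\rho(x,y)\,(1-q(x))\,\bar\mu(\dd x)K(x,\dd y)
  \leq\int\rho\,\dd\gamma. \qedhere
\]
\end{proof}

The second lemma is Taylor's formula in the form \eqref{eq:idea}. Fix $\sigma>0$
and $k\in\{2,3\}$. Let $W\sim\cN(0,\sigma^2I_d)$, with density $\varphi$, and
let $\theta$ be independent of $W$ with density $k(1-s)^{k-1}$ on $[0,1]$, so
that $\E\theta=1/(k+1)$. Define the random variables
\[
  h_\kappa=\frac{(-1)^{|\kappa|}\partial^\kappa\varphi(W)}{\kappa!\,\varphi(W)},
  \qquad
  h(y)=\sum_{|\kappa|=k}h_\kappa y^\kappa\quad(y\in\R^d).
\]

\begin{lemma}[Taylor's formula for a Gaussian shift]\label{lem:taylor}
For bounded Borel $g:\R^d\to\R$ and $x,y\in\R^d$,
\[
  \E\big[g(x+W+y)\big]
  =\sum_{|\kappa|\leq k}y^\kappa\,\E\big[h_\kappa\,g(x+W)\big]
  +\E\big[h(y)\{g(x+W+\theta y)-g(x+W)\}\big].
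\]
Moreover $\E|h(y)|\leq\|y\|_2^k/(\sigma^k\sqrt{k!})$, and for $\kappa\neq0$ we
have $\E h_\kappa=0$ and $\E|h_\kappa|\leq\sigma^{-|\kappa|}$.
\end{lemma}

\begin{proof}[Proof (Lemma~\ref{lem:taylor})]
Let $F(s)=\E[g(x+W+sy)]=\int g(v)\varphi(v-x-sy)\,\dd v$. Differentiating
$\varphi$ under the integral gives
$F^{(j)}(s)/j!=\sum_{|\kappa|=j}y^\kappa\,\E[h_\kappa\,g(x+W+sy)]$. The identity
is therefore Taylor's formula with integral remainder,
\[
  F(1)=\sum_{j=0}^k\frac{F^{(j)}(0)}{j!}
  +\frac{\E\big[F^{(k)}(\theta)-F^{(k)}(0)\big]}{k!}.
\]
Next, $h_\kappa=\sigma^{-|\kappa|}\prod_j\He_{\kappa_j}(W_j/\sigma)/\kappa_j!$,
where the Hermite polynomials $\He_r$ are orthogonal under $\cN(0,1)$ with
squared norms $r!$. Thus the $h_\kappa$ are orthogonal, with $h_0=1$ and
$\E h_\kappa^2=\sigma^{-2|\kappa|}/\kappa!$. The multinomial theorem gives
$\E[h(y)^2]=\|y\|_2^{2k}/(\sigma^{2k}k!)$, and the bounds follow by
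Cauchy--Schwarz.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof (Proposition~\ref{pro:main})]
Take $(W,\theta)$ as above, independent of $(\cH_n,Z,Z_1,\dots,Z_n)$. If the
events $E_1,E_2,\dots$ generate $\cH_0$, then so does the real random variable
$\xi=\sum_j3^{-j}\I_{E_j}$. In particular $\Sigma$ is a Borel function of $\xi$.

\proofpart{1}{the telescoping sum}
The indicators $\chi_i=\I\{V_1+\dots+V_i\preceq\Sigma+M\}$ are non-increasing in
$i$, so the matrices $R_i=\Sigma+M-\sum_{j\leq i}\chi_jV_j$, $0\leq i\leq n$,
are positive semi-definite. For $i\geq1$, both $\chi_i$ and $R_i$ are
$\cH_{i-1}$-measurable. Define
\[
  D_i=\chi_i\tilde X_i,\qquad
  G_i=\chi_iV_i^{1/2}Z_i,\qquad
  Y_i=\sum_{j\leq i}D_j+R_i^{1/2}Z+W,\qquad
  P_i=Y_i-D_i .
\]
The two ends of the sequence $Y_0,\dots,Y_n$ are
\begin{equation}\label{eq:ends}
  Y_0=(\Sigma+M)^{1/2}Z+W,
  \qquad
  Y_n=S-U+(M-\Omega)^{1/2}Z+W\ \text{ on }\{\Omega\preceq M\}.
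\end{equation}
Given $\cH_n$, both $Y_{i-1}$ and $P_i+G_i$ have the law
$\cN(\sum_{j<i}D_j,\,R_{i-1}+\sigma^2I_d)$. Hence, for bounded Borel
$g:\R\times\R^d\to\R$ and with $g_\xi=g(\xi,\cdot)$,
\begin{equation}\label{eq:telescope}
  \E\big[g_\xi(Y_n)-g_\xi(Y_0)\big]
  =\sum_{i=1}^n\E\big[g_\xi(P_i+D_i)-g_\xi(P_i+G_i)\big].
\end{equation}

\proofpart{2}{reading off the moves}
Expand the $i$th summand by Lemma~\ref{lem:taylor}, conditionally on
$(\cH_n,Z,Z_i)$, with $x=P_i-W$ and with $y=D_i$ and $y=G_i$ in turn. All terms
are integrable because $\beta_{2,k}<\infty$. The polynomial terms contribute
\[
  \sum_{|\kappa|\leq k}\E\big[(D_i^\kappa-G_i^\kappa)\,h_\kappa\,g_\xi(P_i)\big]
  =\E\big[u_i\,g_\xi(P_i)\big],
  \qquad
  u_i=\sum_{|\kappa|\leq k}h_\kappa\,\E[D_i^\kappa-G_i^\kappa\mid\cH_{i-1}],
\]
since $h_\kappa\,g_\xi(P_i)$ is measurable with respect to $(\cH_{i-1},Z,W)$,
and $(Z,W)$ is independent of $(\cH_n,Z_i)$. Given $\cH_{i-1}$, the vectors
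$D_i$ and $G_i$ have the same moments up to order two, and the third moments of
$G_i$ vanish. So $u_i=0$ if $k=2$, and
$u_i=\chi_i\sum_{|\kappa|=3}h_\kappa\,\E[\tilde X_i^\kappa\mid\cH_{i-1}]$ if
$k=3$. As the $h_\kappa$ are independent of $\cH_n$, Lemma~\ref{lem:taylor}
gives $\sum_i\E|u_i|\leq\pi_k/\sigma^3$ and $\E[u_i\,g_\xi(0)]=0$. Thus
\eqref{eq:telescope} becomes
\begin{align}
  \E\big[g_\xi(Y_n)-g_\xi(Y_0)\big]
  =\sum_{i=1}^n\E\Big[
    &h(D_i)\big\{g_\xi(P_i+\theta D_i)-g_\xi(P_i)\big\}\nonumber\\
    &-h(G_i)\big\{g_\xi(P_i+\theta G_i)-g_\xi(P_i)\big\}
    +u_i\big\{g_\xi(P_i)-g_\xi(0)\big\}\Big].
  \label{eq:flow}
\end{align}

This is the hypothesis of Lemma~\ref{lem:walk} in $\R\times\R^d$, with
$A=(\xi,Y_n)$, $B=(\xi,Y_0)$ and $J=3n$. Let $B^*=(\xi^*,Y^*)$ be the vector it
provides. No move in \eqref{eq:flow} changes the first coordinate, so the
pseudometric $\rho((a,x),(a',x'))=|a-a'|$ shows that $\xi^*=\xi$ almost surely.
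The pseudometric $\min\{\|x-x'\|_p/\eta,1\}$ gives
\begin{align}
  \P\big(\|Y_n-Y^*\|_p>\eta\big)
  &\leq\frac{\E\theta}{\eta}\sum_{i=1}^n
    \E\Big[|h(D_i)|\,\|D_i\|_p+|h(G_i)|\,\|G_i\|_p\Big]
    +\sum_{i=1}^n\E|u_i|\nonumber\\
  &\leq\frac{\beta_{p,k}}{(k+1)\sqrt{k!}\,\sigma^k\eta}+\frac{\pi_k}{\sigma^3}
  \leq\frac{\beta_{p,k}}{4\sigma^k\eta}+\frac{\pi_k}{\sigma^3},
  \label{eq:cost}
\end{align}
where we used the bound on $\E|h(y)|$ conditionally on $(D_i,G_i)$.

\proofpart{3}{conclusion}
Draw $(Z^*,W^*)$ from the conditional law of $(Z,W)$ given $(\xi,Y_0)$,
evaluated at $(\xi,Y^*)$. Then $(\xi,Y^*,Z^*,W^*)$ has the law of
$(\xi,Y_0,Z,W)$. In particular $Y^*=(\Sigma+M)^{1/2}Z^*+W^*$ almost surely, and
$Z^*\sim\cN(0,I_d)$ is independent of $\cH_0$. So $T=\Sigma^{1/2}Z^*$ satisfies
$T\mid\cH_0\sim\cN(0,\Sigma)$, and its construction involves neither $p$ nor
$\eta$. On $\{\Omega\preceq M\}$, \eqref{eq:ends} gives
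\begin{equation}\label{eq:six}
  S-T=W^*-W+(Y_n-Y^*)+\big((\Sigma+M)^{1/2}-\Sigma^{1/2}\big)Z^*
    -(M-\Omega)^{1/2}Z+U .
\end{equation}
If $\|S-T\|_p>6\eta$, then either $\Omega\npreceq M$, or $\Omega\preceq M$ and
one of these six terms has norm greater than $\eta$. A union bound and
\eqref{eq:cost} finish the proof.
\end{proof}

The infima in \eqref{eq:main} may not be attained. The factor $1/4$ in
Proposition~\ref{pro:main} leaves room for this.

\begin{proof}[Proof (Theorem~\ref{thm:main})]
The right-hand side of \eqref{eq:main} is the infimum $b^*$, over $t>0$,
$M\succeq0$ and $k\in\{2,3\}$, of
\begin{align*}
  b(t,M,k)
  &=2\P\big(\|Z\|_p>t\big)+\frac{\beta_{p,k}t^k}{\eta^{k+1}}
    +\frac{\pi_kt^3}{\eta^3}\\
  &\quad+2\P\big(\Omega\npreceq M\big)+\delta_p(M,\eta)+\varepsilon_p(M,\eta)
    +\P\big(\|U\|_p>\eta\big).
\end{align*}
If $b^*\geq1$, take $T=\Sigma^{1/2}Z$. The same choice works if all the
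$\tilde X_i$ vanish almost surely. Indeed, then $S=U$ and $\Omega=-\Sigma$, so
for every $M\succeq0$ a union bound applies to
$S-T=U-(M-\Omega)^{1/2}Z+((\Sigma+M)^{1/2}-\Sigma^{1/2})Z$.

Otherwise, let $t_0>0$ be the median of $\|Z\|_p$, and put
$c=\frac34\min_k\beta_{p,k}t_0^k/\eta^{k+1}>0$. Choose $(t,M,k)$ with
$b(t,M,k)<\min\{1,b^*+c\}$. This forces $t>t_0$ and $\beta_{p,k}<\infty$, and so
$\beta_{2,k}<\infty$ by equivalence of norms. Proposition~\ref{pro:main} with
$\sigma=\eta/t$ now gives
\[
  \P\big(\|S-T\|_p>6\eta\big)
  \leq b(t,M,k)-\frac{3\beta_{p,k}t^k}{4\eta^{k+1}}
  \leq b(t,M,k)-c<b^*. \qedhere
\]
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:mean})]
Here every $u_i$ vanishes, and \eqref{eq:six} reads $S-T=W^*-W+(Y_n-Y^*)$.
Repeating \eqref{eq:cost} with the pseudometric $\|x-x'\|_p$ gives
$\E\|Y_n-Y^*\|_p\leq\beta_{p,k}/(4\sigma^k)$, and the triangle inequality
completes the proof.
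\end{proof}

\end{document}
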